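# Global stability of a logistic model with two delays up to its first bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The logistic model with delays $p,q$ and feedback amplitude $0<K<1$ is considered. For all but finitely many ratios $q/p>1$, and for every $K$, local stability of the fixed point is proved to imply its global stability. The first bifurcation line is therefore the exact boundary of global stability. For even $q$ the same holds for the double cycle, among solutions that alternate around the fixed point. Exceptional ratios do exist: the implication fails for $3$ and $3/2$. The central estimate applies to any smooth map near a supercritical flip bifurcation, uniformly in the delays and in $K$.

**Notation**

| | |
|---|---|
| $K$ | feedback amplitude |
| $p,\ q$ | delays ($k_1+1$ and $k_2+1$ in [1]) |
| $r$ | parameter of the map |
| $T$ | length of a cycle |
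| $x$ | state variable |
| $\varepsilon$ | $1-K$ |
| $\mu$ | multiplier of a cycle of the map |
| $a,\ \beta$ | $(-\mu)^{1/T}$ and $\varepsilon a$ |

## 1. Introduction

The logistic map with delayed feedback [2] was extended to two independent delays by Berezowski and Fudała [1], who obtained characteristic equations and bifurcation lines for the single and double cycle. Linear problems of this kind are well understood [3–6]. They do not, however, determine the fate of solutions that start far from the cycle.

Comparison with the one-dimensional map gives global stability of the fixed point for $r\le3$, whatever the delays [7]. Delay-dependent sufficient conditions are also available [8–10], especially for $q=1$ (Clark's equation), but in general they stop short of the bifurcation line. For Clark's equation with negative Schwarzian derivative, local stability was conjectured to imply global stability (see [8]). Jiménez López and Parreño [11] showed that this fails for some maps. Computer-assisted proofs of the implication exist for related two-dimensional maps [12,13]. The closest work in spirit is [14], which treats differential equations with one delay near the boundary of delay-independent stability.

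This paper closes the gap between local and global stability in the model of [1] for all but finitely many delay ratios (Theorem 3). Section 2 recalls the linear criterion, proves a nonlinear estimate that is uniform in the delays, and deduces the global result. Section 3 gives closed-form examples, including the counterexamples.

## 2. The model

Consider

$$x(n)=Kx(n-q)+\varepsilon f[x(n-p)],\qquad 0<K<1, \tag{1}$$

where $f(x)=rx(1-x)$ and $1<r\le4$, unless another map is specified. A common divisor of the delays splits (1) into independent copies, so $p$ and $q$ are assumed coprime. "Stable" means stable in the sense of Lyapunov.

Let $c_j=f(c_{j-1})$ be a $T$-cycle of $f$ with multiplier $\mu$, and let $T$ divide $q$. Then $x(qi+pj)=c_j$ defines a periodic solution of (1), also called a cycle. The single cycle $c=1-1/r$ has $\mu=2-r$. The double cycle ($q$ even, $r>3$) has $\mu=4+2r-r^2$.

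<u>Local stability</u>

For $0\le\varphi\le\pi$ put

$$\psi(\varphi)=\arg(1-Ke^{-i\varphi}),\qquad \Theta(\varphi)=p\varphi+q\psi(\varphi).$$

The derivative $\psi'=\tfrac12\left[(1-K^2)|1-Ke^{i\varphi}|^{-2}-1\right]$ decreases, so $\Theta$ is strictly concave. Moreover $\Theta(0)=0$ and $\Theta(\pi)=p\pi$. Let $\varphi_*$ be the smallest root of $\Theta=\pi$, and define

$$a_*=\begin{cases}|1-Ke^{i\varphi_*}|/\varepsilon,& q/T\text{ odd},\\ 1,& q/T\text{ even}.\end{cases} \tag{2}$$

The following criterion is essentially Bohl's theorem on trinomials [3]. A proof is included because its ingredients are needed later.

**Proposition 1.** *The cycle is asymptotically stable for $-a_*^T<\mu<1$ and unstable for $\mu<-a_*^T$. Furthermore,*

$$a_*\le \frac q{q-2}\quad(q\ge3),\qquad a_*^2\le1+\Big(\frac{\pi}{\varepsilon p}\Big)^2. \tag{3}$$

*Proof.* A perturbation $\zeta^{-n}Y_j$, with $n=qi+pj$ and $Y_{j+T}=Y_j$, solves the linearized equation when

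$$(1-K\zeta^q)^T=\varepsilon^T\mu\,\zeta^{pT}.$$

The nonzero Floquet multipliers are the numbers $\zeta^{-T}$. For $|\mu|<1$ there is no root with $|\zeta|\le1$. For $\mu=-a^T$ the equation splits into the factors

$$P(\zeta)=1-K\zeta^q-\beta\omega\zeta^p,\qquad \omega^T=-1. \tag{4}$$

By coprimality, $\zeta\mapsto(\zeta^q,\omega\zeta^p)$ maps the unit circle onto the curve

$$\mathcal C=\{(z,w):\ |z|=|w|=1,\ w^q=(-1)^{q/T}z^p\}.$$

Thus a root of modulus $\rho$ exists exactly when $K\rho^qz+\beta\rho^pw=1$ at some point of $\mathcal C$. If $q/T$ is even, the point $(1,1)$ gives a root with $\rho<1$ for every $a>1$.

Let $q/T$ be odd. The last equation describes a possibly degenerate triangle with sides $1,\ \beta\rho^p,\ K\rho^q$. Denote the angles opposite the last two sides by $\varphi,\psi$. A root exists exactly when $p\varphi+q\psi$ is an odd multiple of $\pi$.

At $\rho=1$ this sum equals $\Theta(\varphi)$, and $\varphi$ increases from $0$ to $\pi$ as $\beta$ increases from $1-K$ to $1+K$. Hence no root enters the closed unit disc while $a<a_*$.

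Now let $a>a_*$. Increase $\rho$ from the value at which $K\rho^q+\beta\rho^p=1$, where the sum is zero. For $\rho\le1$ the triangle can cease to exist only with $\varphi=\pi$. If this happens before $\rho=1$, the sum has already reached $\pi$. Otherwise concavity gives $\Theta(\varphi)>\pi$ at $\rho=1$, except when $p=1$ and $\beta=1+K$. In that exceptional case $\varphi_*<\pi$ forces $\Theta'(\pi)<0$, that is, $qK>\beta$. Then $\beta\rho>1+K\rho^q$ just below $\rho=1$, so the triangle has ceased to exist earlier. In every case there is a root with $\rho<1$.

For $1<a<a_*$, the law of sines gives

$$a=\frac{\sin t}{\sin(t-\psi)},\qquad t=\frac{\pi-\varphi}2\ge\frac{q\psi}2. \tag{5}$$

Since $(\sin t)/t$ decreases, $a\le t/(t-\psi)\le q/(q-2)$ for $q\ge 3$. The second bound in (3) follows from $\varphi_*\le\pi/p$. ∎

<u>Solutions near a flip bifurcation</u>

**Theorem 2.** *Let $f=f_r(x)$ be a $C^4$ function of $(r,x)$. Suppose that at $r=r_0$ it has a $T$-cycle with multiplier $-1$, at which $f^T$ has negative Schwarzian derivative. Continue this cycle to nearby $r$. There is $\eta>0$, independent of $K,p,q$, with the following property.*

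*Let $|r-r_0|<\eta$, let $q/T$ be an odd integer, and let $\mu=-a^T$ with $1<a\le a_*$. If a solution of (1) eventually stays within $\eta$ of the cycle, then it comes arbitrarily close to the cycle on blocks of $\max(p,q)$ consecutive times. In particular, if the cycle is stable, the solution converges to it.*

Standard local theory gives a neighbourhood that depends on $K,p,q$ and on the distance from the bifurcation. Here the neighbourhood depends on none of these.

*Proof.* Throughout, $C$ and the constants in $O(\cdot)$ depend only on the family $f_r$ and its cycle. The number $\eta$ is decreased when necessary; in particular $a\le2$.

**Step 1. Parameters.** Put

$$\theta=\frac{1-\beta}K,\quad \tau=a-\theta=\frac{a-1}K,\quad s^2=\frac{K^2(1-\theta^2)}\beta,\quad m=1-\beta+\frac{\beta p}q.$$

Since $1-K<\beta\le1+K$, we have $|\theta|\le1$ and $0<\tau\le3$. Also

$$s^2=(1-1/a)K(1+\theta)\le2(a-1).$$

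In the triangle with sides $1,\beta,K$,

$$s^2=2(1-\cos\psi),\qquad \beta\sin\psi=K\sin\varphi,\qquad K\cos\varphi=K\theta+\beta s^2/2.$$

The condition $a\le a_*$ gives $q\psi\le\pi-\varphi$. Hence, for $\varphi<\pi$,

$$\frac{\beta p}q\ge\frac{\beta\psi}{\pi-\varphi}\ge\frac{K\sin\varphi}{\pi-\varphi}\ge\frac K2(1-\cos\varphi).$$

Adding $1-\beta=K\theta$ yields

$$m\ge\frac{K(1+\theta)}2-\frac{\beta s^2}4\ge\frac{s^2}{4(a-1)}. \tag{6}$$

By continuity in $a$, this also holds at $\varphi=\pi$.

**Step 2. Coordinates.** Define $\gamma_0=1$ and $a\gamma_j=f'(c_{j-1})\gamma_{j-1}$, so that $\gamma_{j+T}=-\gamma_j$. Use the local coordinates

$$g_j(u)=c_j+\gamma_j(u+\alpha_ju^2+\alpha_j'u^3),\qquad \alpha_{j+T}=-\alpha_j,\quad\alpha'_{j+T}=\alpha'_j.$$

Then $g_{j+T}(u)=g_j(-u)$, and $F_j=g_j^{-1}\circ f\circ g_{j-1}$ has derivative $a$ at zero. Moreover,

$$g_j^{-1}[Kg_j(y)+\varepsilon g_j(y')]=Ky+\varepsilon y'+K\varepsilon(y-y')^2\Gamma_j(y,y'),$$

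where $\Gamma_j$ is analytic, uniformly for $0\le K\le1$, and $\Gamma_j(0,0)=\alpha_j$. Indeed, the difference between the left side and $Ky+\varepsilon y'$ vanishes at $K=0$, at $K=1$, and to second order on $y=y'$.

The coefficients can be chosen so that, with $\delta$ independent of $j$,

$$F_j(v)-av+K[\theta v-F_j(v)]^2\,\Gamma_j(\theta v,F_j(v))=-\delta v^3+O(v^4). \tag{7}$$

To see this, note that the quadratic and cubic coefficients of the term containing $\Gamma_j$ are bounded multiples of $K\tau=a-1$. So they vanish at $r=r_0$. There the quadratic equations prescribe $\alpha_{j-1}-\alpha_j$, and this operator is invertible on antiperiodic sequences. The cubic equations then prescribe $\alpha'_{j-1}-\alpha'_j+\delta$. They are uniquely solvable under the normalization $\sum_{j=1}^T\alpha'_j=0$.

The Jacobian of this system is block triangular and invertible. The implicit function theorem therefore solves (7) near $r_0$, uniformly for $(K,\tau)\in[0,1]\times[0,3]$.

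At $r_0$, the map $f^T$ is conjugate to $-u+T\delta u^3+O(u^4)$. Its Schwarzian derivative at $c_0$ is thus $-6T\delta$. Consequently $\delta$ is bounded below by a positive constant for $r$ near $r_0$.

Write the solution as a two-dimensional array

$$u(i,j)=g_j^{-1}[x(qi+pj)],$$

defined for large $i,j$. Let $UX(i,j)=X(i-1,j)$ and $VX(i,j)=X(i,j-1)$. Because $q/T$ is odd,

$$V^qu=-U^pu. \tag{8}$$

Introduce

$$v=Vu,\qquad e=Uu-\theta v,\qquad b=Ke,\qquad d=u-v,\qquad L=e-2\tau v.$$

Equation (1) becomes

$$u=KUu+\beta v+\varepsilon R,\qquad\text{equivalently}\qquad d=b+\varepsilon R, \tag{9}$$

where $R=F_j(v)-av+K[Uu-F_j(v)]^2\,\Gamma_j(Uu,F_j(v))$. Subtracting (7) gives

$$R=-\delta v^3+O(v^4)+b\,[\alpha L+O(v^2+e^2)]. \tag{10}$$

Here $\alpha$ is the array $\alpha_j$, so $V^T\alpha=-\alpha$.

**Step 3. Averages and linear estimates.** For a bounded array, let $EX$ be the limit of

$$M^{-2}\sum_{M\le i,j<2M}X(i,j)$$

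along a fixed free ultrafilter. The functional $E$ is linear, positive and invariant under $U,V$. Write $\langle X,Y\rangle=E[XY]$ and $\|X\|^2=E[X^2]$, and set

$$A=\sup|u|,\qquad N=\|u^2\|,\qquad H=\|u^3\|,\qquad G^2=E[b^2(v^2+e^2)].$$

The aim is to prove $N=0$. Note that $H\le AN$ and that $\sigma=A+\sqrt{a-1}$ tends to zero with $\eta$.

Let $\Lambda=1-KU-\beta V$, so that $\Lambda u=\varepsilon R$. Its adjoint satisfies $\|\Lambda^*u\|=\|\Lambda u\|$. For $\ell=2-s^2-V-V^{-1}$, direct multiplication gives

$$\beta\ell=(1-\beta V^{-1})\Lambda+KU\Lambda^*.$$

Since $\varepsilon/\beta\le1$, it follows that

$$\|\ell u\|\le C\|R\|. \tag{11}$$

For $a\le a_*$, the polynomial (4) has no zeros in the open unit disc. On the unit circle each zero $\zeta_k$ therefore satisfies $\operatorname{Re}[\zeta/(\zeta-\zeta_k)]\le1/2$, an observation familiar from the Erdős–Lax inequality. Summing over the zeros gives

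$$2\operatorname{Re}[(qKz+p\beta w)\overline P]+(p+q)|P|^2\ge0\quad\text{on }\mathcal C,$$

where $P=1-Kz-\beta w$.

By Herglotz's theorem, $u$ has a joint spectral measure for $(U,V)$. By (8), this measure is carried by $\mathcal C$. Integration gives

$$2\langle qKUu+p\beta v,\varepsilon R\rangle+(p+q)\varepsilon^2\|R\|^2\ge0.$$

Substitute $KUu=d+(1-\beta)v-\varepsilon R$ and divide by $q\varepsilon$:

$$2\langle d,R\rangle+2m\langle v,R\rangle-(1-p/q)\,\varepsilon\|R\|^2\ge0. \tag{12}$$

**Step 4. A quartic estimate.** The next claim is

$$G^2\le C(s^2N^2+KH\|R\|). \tag{13}$$

If $|\theta|\le1/2$, it follows from $G^2\le CK^2N^2\le Cs^2N^2$.

Otherwise put $y=Uu/\theta$ and $t=K\theta=1-\beta$. Then

$$\tilde u:=u-\varepsilon R=ty+(1-t)v.$$

For every real $t$,

$$ty^4+(1-t)v^4-\tilde u^4=t(1-t)(y-v)^2h,$$

where $h=\tfrac12[(y+v+\tilde u)^2+y^2+v^2+\tilde u^2]$. Averaging and dividing by $t$ gives

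$$\beta E[(y-v)^2h]=(\theta^{-4}-1)N^2+\frac{N^2-E\tilde u^4}{K\theta}.$$

As $y-v=e/\theta$, the left side is at least $\beta G^2/(6K^2)$. Also $\|\tilde u^3\|\le CH$, so $|N^2-E\tilde u^4|\le C\varepsilon H\|R\|$. Multiplication by $K^2/\beta$ proves (13).

Equation (10) gives $\|R+\delta v^3\|\le C(AH+G)$. Hence

$$H\le C(\|R\|+G),\qquad \|R\|\le C(H+G). \tag{14}$$

Inserting the first of these into (13) and absorbing $G$ gives

$$G\le C(sN+\sqrt K\,\|R\|). \tag{15}$$

Inserting the second instead gives $G\le C(sN+H)$. Therefore

$$G+H+\|R\|\le C\sigma N. \tag{16}$$

**Step 5. Cubic terms.** For bounded arrays $X,Y,Z$,

$$|E[\alpha XYZ]|\le C\sum_{\rm cyclic}\|\ell X\|\max_{0\le k,l\le T+1}\|V^kY\cdot V^lZ\|. \tag{17}$$

Indeed, the column $\mathbf X=(X,VX)^\top$ satisfies

$$V\mathbf X=B\mathbf X-(0,V\ell X)^\top,\qquad B=\begin{pmatrix}0&1\\-1&2-s^2\end{pmatrix}.$$

Put $\mathbf W=\mathbf X\otimes\mathbf Y\otimes\mathbf Z$ and $\mathbf B=B\otimes B\otimes B$. By telescoping, the entries of $V^T\mathbf W-\mathbf B^T\mathbf W$, where $T$ denotes a power, are bounded linear combinations of triple products. In each product one factor is a shift of $\ell X$, $\ell Y$ or $\ell Z$, and the other factors are shifts of the remaining two arrays.

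Since $E[\alpha V^T\mathbf W]=-E[\alpha\mathbf W]$, the Cauchy–Schwarz inequality bounds $(I+\mathbf B^T)E[\alpha\mathbf W]$ by the right side of (17). At $s=0$, the only eigenvalue of $I+\mathbf B^T$ is $2$. Its inverse is thus uniformly bounded for small $s$, which proves (17).

Each of $v,b,L$ is a bounded linear combination of $Uu$ and $Vu$, so (11) holds for these arrays as well. Hence $|E[\alpha vbL]|\le C\|R\|N$. From (10) and (16),

$$\langle v,R\rangle\le-\delta N^2+C(AN+G+\|R\|)N\le-\tfrac12\delta N^2. \tag{18}$$

It remains to estimate $\langle d,R\rangle$. Put $W=G+A\|R\|$. Since $d=b+\varepsilon R$, $|b|\le|e|$ and $|R|\le CA$,

$$\|b^2\|\le G,\qquad \|vd\|+\|d^2\|\le CW.$$

The terms of (10) contribute as follows.

- Expanding $E[(v+d)^4-v^4]=0$ gives $|E[v^3d]|\le CW^2$.
- The term $O(v^4)$ contributes at most $C\|vd\|H\le CWH$.
- In the last term of (10), substitute $d=b+\varepsilon R$. The part containing $R$ is at most $C\|R\|G$. The remaining part is $E[\alpha b^2L]+O(G^2)$.

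To bound $E[\alpha b^2L]$, observe that $V^lL-V^kL$ is a bounded linear combination of shifts of $d$. Thus

$$\|V^kb\cdot V^lL\|\le\|bL\|+C\|b^2\|^{1/2}\|d^2\|^{1/2}\le CW.$$

Also $\|V^kb\cdot V^lb\|\le G$. Inequality (17) now gives $|E[\alpha b^2L]|\le CW\|R\|$.

Together with (14), these estimates show that

$$|\langle d,R\rangle|\le CW(G+\|R\|). \tag{19}$$

By (15) and Young's inequality, there is a constant $C_1$ such that

$$|\langle d,R\rangle|\le C_1s^2N^2+\Big[\tfrac1{32}+C_1(\sqrt K+A)\Big]\|R\|^2. \tag{20}$$

**Step 6. Conclusion.** Fix $0<K_0\le1/2$ with $C_1\sqrt{K_0}\le1/64$. Take $\eta$ so small that $C_1A\le1/64$.

Suppose first that $K\le K_0$ and $p\le q/2$. Then $(1-p/q)\varepsilon\ge1/4$, and (12), (18), (20) give

$$\tfrac18\|R\|^2+(m\delta-2C_1s^2)N^2\le0.$$

By (6), $m\delta-2C_1s^2\ge s^2$ for small $\eta$. Hence $\|R\|=sN=0$. Now (15) and (14) give $G=H=0$, and $N^2\le H\|u\|=0$.

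In all other cases $m\ge c(1+\beta p/q)$ for a fixed $c>0$, provided $\eta$ is small. If $K>K_0$, this follows from $1-\beta\ge K_0-(a-1)$. If $K\le K_0$ and $p>q/2$, it follows from $\beta p/q\ge1/4$ and $1-\beta\ge-(a-1)$. Then (12), (16), (18), (19) and $\varepsilon\le\beta$ give

$$0\le(1+\beta p/q)(C\sigma^2-c\delta)N^2.$$

For small $\eta$, again $N=0$.

Consequently $E\sum_{0\le k,l\le M}U^kV^lu^4=0$ for every $M$. There are therefore arbitrarily late square blocks on which $u$ is arbitrarily small. For large $M$, the numbers $qk+pl$ with $0\le k,l\le M$ include $\max(p,q)$ consecutive integers. This proves the theorem. ∎

<u>Global stability</u>

For the logistic map define

$$r_1=2+a_*\quad(T=1),\qquad r_2=1+\sqrt{5+a_*^2}\quad(T=2),$$

$$I_0=\Big(\frac1r,\ 1-\frac1r\Big),\qquad I_1=\Big(1-\frac1r,\ \frac{1+\sqrt{1-4/r^2}}2\Big).$$

**Theorem 3.** *There is an absolute constant $q_0$ such that the following holds for every $0<K<1$ and all coprime delays with $q\ge q_0$ or $(1-K)p\ge q_0$.*

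*(a) If the fixed point $1-1/r$ is stable, it attracts every solution with initial values in $(0,1)$. In particular, it is globally asymptotically stable for $1<r<r_1$ and unstable for $r>r_1$.*

*(b) Let $q$ be even and $r>3$. If the double cycle is stable, it attracts every solution whose initial values lie alternately in $I_0$ and $I_1$. It is stable for $3<r<r_2$ and unstable for $r>r_2$.*

Only finitely many reduced ratios $q/p>1$ have $q<q_0$.

*Proof.* The local statements follow from Proposition 1. In (a), let $T=1$, $r_0=3$ and $I=(0,1)$. In (b), let $T=2$, $r_0=1+\sqrt6$ and $I=I_0$.

Suppose that the cycle is stable. Proposition 1 and (3) show that either $r\le r_0$, or $q/T$ is odd and $1<a\le a_*$. In the latter case $r-r_0$ is as small as desired when $q_0$ is large.

The following classical facts about the logistic map apply to these parameters [15].

- Every compact subset of $I$ lies in a compact interval $D_0\subset I$ with $f^T(D_0)\subset D_0$.
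- For $r\le r_0$, the intersection $\bigcap_kf^{kT}(D_0)$ is the cycle point $c_0$.
- For $r$ slightly above $r_0$, this intersection lies between the two points of the newborn $2$-cycle of $f^T$. These points tend to $c_0$ as $r\to r_0$.

In (a), choose $D_0$ containing the initial values. In (b), $f$ maps $I_0$ into $I_1$ and maps $I_1$ homeomorphically onto $I_0$. Choose $D_0$ so large that the initial values lie alternately in $D_0$ and $D_1=I_1\cap f^{-1}(D_0)$. Since (1) is a convex combination, the solution remains in these intervals.

Let $J_j$ be the interval between the lower and upper limits of $x(n)$ along $n\equiv pj\pmod T$. Equation (1) gives

$$\max J_j\le K\max J_j+\varepsilon\max f(J_{j-1}),$$

and the corresponding inequality for minima. Therefore $J_j\subset f(J_{j-1})$, and so

$$J_0\subset\bigcap_kf^{kT}(D_0).$$

For $r\le r_0$ this proves convergence. For $r>r_0$ and large $q_0$, the solution eventually stays within the distance $\eta$ of Theorem 2. The logistic map and its iterates have negative Schwarzian derivative, so that theorem gives convergence. ∎

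The proof of (a) applies unchanged to the Ricker map $f(x)=xe^{r(1-x)}$ on $(0,\infty)$, with $r_0=2$. With $q=1$, it establishes the conjecture mentioned in Section 1 for this map whenever $(1-K)p$ exceeds an absolute constant.

## 3. Exemplary calculations

The examples follow the parity classification of [1] and are obtained in closed form. If $q/T$ is odd and $\varphi_*<\pi$, the boundary is a Hopf line. By the law of sines it has the parametrization

$$K=\frac{\sin\psi}{\sin(\varphi+\psi)},\qquad a_*=\frac{\cos(\varphi/2)}{\cos(\psi+\varphi/2)},\qquad p\varphi+q\psi=\pi. \tag{21}$$

The alternative $\varphi_*=\pi$ occurs exactly when $p=1$ and $K(q-1)\le1$.

<u>Case A:</u> $p$ odd, $q$ odd

For $p=1$ and $K(q-1)\le1$, one obtains $r_1=(3-K)/(1-K)$. For $q\ge q_0$, the flip line (24) of [1] is thus the exact boundary of global stability in this range. Otherwise the boundary is given by (21).

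For the ratio $3$, that is, $p=1$ and $q=3$, these formulas give

$$r_1=2+\min\Big\{\frac{1+K}{1-K},\ \frac{1+K}K\Big\}.$$

If $K>1/3$, the fixed point is asymptotically stable for all $1<r\le4$. However, for $r\ge1+\sqrt8$ the logistic map has a $3$-cycle, which also solves (1). Hence the fixed point is not globally attracting. Just above $1+\sqrt8$, one such cycle has $|\mu|<1$ and is a second attractor by Proposition 1.

<u>Case B:</u> $p$ odd, $q$ even

Here $r_1=3$. If $4$ divides $q$, then $r_2=1+\sqrt6$. Otherwise $r_2=1+\sqrt{5+a_*^2}$. For $p=1$ and $K(q-1)\le1$, the latter is the flip line (55b) of [1]. For $q\ge q_0$, all alternating solutions in Theorem 3(b) converge to the double cycle when $3<r<r_2$.

<u>Case C:</u> $p$ even, $q$ odd

The boundary is always the Hopf line (21). Take $p=2$ and $q=3$. As $K\to1$, we have $\Theta(\varphi)\to2\varphi+3(\pi-\varphi)/2>\pi$ for each fixed $0<\varphi\le\pi$. Hence $\varphi_*\to0$, $\psi(\varphi_*)\to\pi/3$ and $r_1\to4$.

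Thus, for every $1+\sqrt8\le r<4$ and $K$ sufficiently close to $1$, an asymptotically stable fixed point coexists with a $3$-cycle. The ratio $3/2$ is also exceptional.

## 4. Concluding remarks

For all but finitely many delay ratios $q/p>1$, the first bifurcation line of the fixed point is the exact boundary of its global stability, for every feedback amplitude in $(0,1)$. The double cycle of Case B has the corresponding property among alternating solutions. The ratios $3$ and $3/2$ show that the statement about the fixed point cannot hold without exceptions.

The constant $q_0$ has not been evaluated, so the small delays used in the numerical examples of [1] are not decided here. In particular, it remains open whether $3$ and $3/2$ are the only exceptional ratios greater than one. On the bifurcation line itself, stability has been shown to imply global attraction, but stability has not been determined. The double cycles of Cases A and C are not treated.
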